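# A short proof that lip f ≤ ω(|Df|) forces differentiability and lip f = |Df|

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikonen, Pasqualetto and Soultanis proved that if the pointwise Lipschitz constant on a metric measure space is bounded by a modulus of continuity of the minimal weak upper gradient, then the space is a Lipschitz differentiability space and the two quantities are equal. We give a short proof from textbook facts. It uses no Alberti representations, Kakeya inequality, doubling measures, blow-ups or normed modules, and it does not quote the density of Lipschitz functions in energy. Their two theorems comparing abstract and concrete tangent modules follow from the same lemmas.

## 1. Introduction

Throughout, $(X,d)$ is complete and separable, and $\mathfrak m$ is a Radon measure that is finite on bounded sets. Balls are open. For a Lipschitz function $f\colon X\to\mathbb R$, a Borel set $A$ and $x\in A$, put
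$$
\operatorname{osc}_A f(x,r)=\sup_{y\in A\cap B(x,r)}\frac{|f(y)-f(x)|}{r},
$$
$$
\operatorname{lip}_A f(x)=\limsup_{r\to0}\operatorname{osc}_A f(x,r),\qquad
\ell_A f(x)=\liminf_{r\to0}\operatorname{osc}_A f(x,r).
$$
Thus $\operatorname{lip}_A f$ is the pointwise Lipschitz constant of $f|_A$. We write $\operatorname{lip}=\operatorname{lip}_X$. The minimal $p$-weak upper gradient is $|Df|_p$, and $\mathrm{LIP}_{bs}$ denotes the Lipschitz functions with bounded support.

A *chart of a Borel set $Y$* consists of a Borel set $U\subset Y$ and a Lipschitz map $\varphi\colon X\to\mathbb R^N$, $N\ge0$, with the following property. For every Lipschitz $f$ and a.e. $x\in U$ there is a unique $df(x)\in\mathbb R^N$ such that
$$
\operatorname{lip}_Y\big(f-df(x)\cdot\varphi\big)(x)=0 .
$$
If countably many charts of $X$ cover almost all of $X$, then $X$ is a *Lipschitz differentiability space*. A *modulus* is a continuous nondecreasing function $\omega\colon[0,\infty)\to[0,\infty)$ with $\omega(0)=0$.

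**Theorem 1.** *Let $1\le p<\infty$, let $Y\subset X$ be Borel, and let $(\omega_x)_{x\in Y}$ be any family of moduli. Suppose that every $f\in\mathrm{LIP}_{bs}$ satisfies*
$$
\operatorname{lip}_Y f(x)\le\omega_x\big(|Df|_p(x)\big)\quad\text{for a.e. }x\in Y. \tag{H}
$$
*Then:*

*(a) countably many disjoint charts of $Y$ cover almost all of $Y$;*

*(b) $\operatorname{lip}_Y f=|Df|_{p'}$ a.e. on $Y$, for all $f\in\mathrm{LIP}_{bs}$ and $p\le p'\le\infty$.*

The case $Y=X$, $p>1$ is the main theorem of Ikonen, Pasqualetto and Soultanis [IPS, Theorem 1.1]. General $Y$ gives their local version [IPS, Theorem 1.5]. No measurability of $x\mapsto\omega_x$ is assumed.

### Previous proofs

Cheeger [C] proved both conclusions for doubling spaces with a Poincaré inequality. Keith [K] proved (a) for doubling measures under his Lip–lip condition, and Kleiner and Mackay [KM] streamlined his blow-up argument. Bate [B] extended Keith's theorem to pointwise doubling measures.

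The proof of (a) in [IPS] rests on three outside results:

- A measure that vanishes on porous sets is infinitesimally doubling [MMPZ].
- Such a measure is carried by countably many sets of finite Hausdorff dimension [B].
- In finite Hausdorff dimension, a form of (H) implies differentiability [BKO]. This is proved with Alberti representations and the multilinear Kakeya inequality.

The proof of (b) in [IPS] constructs a submetry onto Gigli's cotangent module [G]. It uses the closedness of Gigli's differential and the density of Lipschitz functions in energy [AGS].

The density theorem has since received simpler proofs [E, LP]. Eriksson-Bique and Soultanis [ES] described Gigli's module by charts, using plan–modulus duality. Bate, Eriksson-Bique and Soultanis [BES] proved the analogue of Theorem 1 for curve fragments, within a theory built on Alberti representations.

### What is new

The contribution is the proof, which simplifies three things.

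1. Hypothesis (H) directly gives a Lip–lip inequality *relative to every Borel subset*, namely (2) below. With it, linear algebra bounds the dimension by a packing number. No density points of $\mathfrak m$ are needed.
2. That packing number need only be bounded along *some* sequence of scales. This takes one paragraph and replaces the theory of doubling measures.
3. For (b), we approximate $f$ by Lipschitz functions whose slopes lie below one fixed upper gradient *at every point*. Genuine upper gradients then pass to the limit, and we apply (H) to the error.

Several ideas are borrowed. Counting dimension by evaluation on a net, and taking maximal independent tuples as charts, come from [C, K, KM]; see also [BKO, §2]. Kleiner and Mackay already remark that blow-ups are not essential. The removal of light balls is in the spirit of [MMPZ], and testing (H) on a distance function is from [IPS]. Lemma 5 is a shortened form of Eriksson-Bique's chain construction [E]; see also [CC]. Charging each step at its cheaper endpoint removes the need for continuous approximations of the upper gradient. All of these steps are proved below.

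## 2. Preliminaries

Let $L^p_{loc}$ mean $p$-integrable on bounded sets. Let $N^{1,p}$ (respectively $N^{1,p}_{loc}$) consist of the real functions in $L^p$ (respectively $L^p_{loc}$) that have an upper gradient in the same class. From Sobolev theory we use only the following basic facts [HKST, Chapters 4–6].

**(S1)** The map $f\mapsto|Df|_p$ is subadditive and absolutely homogeneous. It is local: $|Df|_p=|Dg|_p$ a.e. on $\{f=g\}$. By Lipschitz cut-offs it is therefore defined on $N^{1,p}_{loc}$. Every upper gradient $\rho\in L^p_{loc}$ of $f$ satisfies $|Df|_p\le\rho$ a.e.

**(S2)** Every $f\in N^{1,p}$, $1\le p\le\infty$, has upper gradients $\rho_j\in L^p$ with $\rho_j\to|Df|_p$ a.e. For $p<\infty$ they can be taken lower semicontinuous, by the Vitali–Carathéodory theorem.

By locality, (H) extends to all Lipschitz functions. Fix a finite measure $\mu$ with the same null sets as $\mathfrak m$.

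The functions $\operatorname{lip}_A f$ and $\ell_A f$ are Borel on $A$, since $\operatorname{osc}_A f$ is lower semicontinuous in $x$ and rational radii suffice. Adding $h$ to $f$ changes each by at most the Lipschitz constant of $h$. At each point, $\operatorname{lip}_A$ is a seminorm.

Given $Y$ and a Lipschitz map $\varphi\colon X\to\mathbb R^N$, write
$$
\|\lambda\|_x=\operatorname{lip}_Y(\lambda\cdot\varphi)(x),\qquad\lambda\in\mathbb R^N .
$$
On a chart of $Y$ this is a norm for a.e. $x$, by uniqueness of the differential of $0$. Moreover $\|df(x)-\lambda\|_x=\operatorname{lip}_Y(f-\lambda\cdot\varphi)(x)$. Hence $df$ is measurable: take the first $\lambda$ in an enumeration of $\mathbb Q^N$ that makes this quantity less than $1/k$, and let $k\to\infty$. By uniqueness, $f\mapsto df$ is linear.

**Lemma 2.** *Let $f$ be Lipschitz and $A$ Borel. The function equal to $\ell_A f$ on $A$ and to $\operatorname{lip}f$ off $A$ is an upper gradient of $f$.*

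*Proof.* Let $\gamma$ be a curve parametrized by arc length, and put $u=f\circ\gamma$. Wherever $u'(t)$ exists, $|u'(t)|\le\operatorname{lip}f(\gamma(t))$.

Suppose that $t\in\gamma^{-1}(A)$ is also a Lebesgue density point of $\gamma^{-1}(A)$. For all small $r$ choose $s_r\in\gamma^{-1}(A)\cap(t,t+r)$ so that $(s_r-t)/r\to1$. Since $\gamma(s_r)\in A\cap B(\gamma(t),r)$,
$$
|u'(t)|=\lim_{r\to0}\frac{|u(s_r)-u(t)|}{r}\le\ell_A f(\gamma(t)).
$$
Now integrate $u'$. ∎

In particular,
$$
|Df|_p\le\ell_A f\le\operatorname{lip}_A f\quad\text{a.e. on }A. \tag{1}
$$
Under (H), every Lipschitz $f$ and every Borel $A\subset Y$ therefore satisfy
$$
\operatorname{lip}_Y f(x)\le\omega_x\big(\ell_A f(x)\big)\quad\text{for a.e. }x\in A. \tag{2}
$$

## 3. Existence of charts

This section uses only (2). A set is *$s$-separated* if its distinct points are at distance at least $s$. For $0<\varepsilon\le1$, let $P_\varepsilon(x,r)$ be the supremum of the sizes of finite $\varepsilon r$-separated subsets of $Y\cap B(x,r)$. It is lower semicontinuous in $x$. Put
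$$
M_\varepsilon(x)=\liminf_{n\to\infty}P_\varepsilon(x,1/n).
$$

**Lemma 3.** *$M_\varepsilon<\infty$ a.e. on $Y$.*

*Proof.* Otherwise, by Egorov's theorem, $P_\varepsilon(\cdot,1/n)\to\infty$ uniformly on a compact set $K\subset Y$ of positive measure. Let $W=\mathfrak m(\{\operatorname{dist}(\cdot,K)<2\})<\infty$. Choose positive integers $k_j$ with $\sum_jW/k_j<\mathfrak m(K)$. Then choose radii $r_j\le1$, $r_j\to0$, with $P_\varepsilon(\cdot,r_j)\ge k_j$ on $K$.

Let $Z_j$ be a maximal $4r_j$-separated subset of $K$. The balls $B(z,2r_j)$, $z\in Z_j$, are disjoint. Each contains $k_j$ disjoint balls of radius $\varepsilon r_j/2$ centred in $Y\cap B(z,r_j)$. Select one of least measure and call it a *hole*. The holes of stage $j$ have total measure at most $W/k_j$. Removing all holes from $K$ thus leaves a compact set $S$ of positive measure.

For every $j$, each point of $S$ is at distance less than $5r_j$ from the centre of a hole of stage $j$. So $f=\operatorname{dist}(\cdot,S)$ satisfies $\operatorname{lip}_Y f\ge\varepsilon/10$ on $S$. But $\ell_S f=0$ on $S$, contradicting (2). ∎

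For each $x\in Y$ choose $\varepsilon(x)\in\{1,\frac12,\frac13,\dots\}$ with $\omega_x(2\varepsilon(x))<1$, and set $M(x)=M_{\varepsilon(x)}(x)$. By Lemma 3, $M$ is finite outside a null set. We do not need it to be measurable.

For a Lipschitz map $\varphi\colon X\to\mathbb R^N$, let $I(\varphi)$ be the set of $x\in Y$ at which $\|\cdot\|_x$ is a norm.

**Lemma 4.** *The set $I(\varphi)$ is Borel, and $N\le M(x)$ for a.e. $x\in I(\varphi)$.*

*Proof.* Assume $N\ge1$. Fix a countable family of norms on $\mathbb R^N$ that is dense among all norms for uniform convergence on the unit sphere. For $\nu$ in this family and $k\ge1$, let $A_{\nu,k}$ be the set of $x\in Y$ such that
$$
\nu(\lambda)\le\|\lambda\|_x\quad\text{and}\quad|\lambda\cdot(\varphi(y)-\varphi(x))|\le2\nu(\lambda)\,d(x,y) \tag{3}
$$
for all $\lambda\in\mathbb R^N$ and $y\in Y\cap B(x,1/k)$. This set is Borel: rational $\lambda$ suffice in the first condition, and the second condition is closed.

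These sets have union $I(\varphi)$. Indeed, for $x\in I(\varphi)$ choose $\nu$ with $\frac23\|\cdot\|_x\le\nu\le\|\cdot\|_x$. The seminorms
$$
\lambda\mapsto\sup_{y\in Y,\ 0<d(x,y)<1/k}\frac{|\lambda\cdot(\varphi(y)-\varphi(x))|}{d(x,y)}
$$
decrease to $\|\cdot\|_x$, uniformly on the sphere by Dini's theorem. So (3) holds for large $k$.

Fix $A=A_{\nu,k}$. By (2), a.e. $x\in A$ satisfies
$$
\|\lambda\|_x\le\omega_x\big(\ell_A(\lambda\cdot\varphi)(x)\big)
$$
for all rational $\lambda$, and hence by continuity for all $\lambda$. Fix such an $x$, put $\varepsilon=\varepsilon(x)$, and suppose $M(x)<N$.

Along a sequence $r_j\to0$, a maximal $\varepsilon r_j$-separated subset $Z_j$ of $A\cap B(x,r_j)$ then has fewer than $N$ points. So there is $\lambda_j$ with $\nu(\lambda_j)=1$ and
$$
\lambda_j\cdot(\varphi(z)-\varphi(x))=0\quad\text{for all }z\in Z_j .
$$
Every point of $A\cap B(x,r_j)$ is within $\varepsilon r_j$ of some $z\in Z_j$. For large $j$, applying (3) at $z$ gives $\operatorname{osc}_A(\lambda_j\cdot\varphi)(x,r_j)\le2\varepsilon$. A limit point $\lambda$ of $(\lambda_j)$ therefore satisfies $\ell_A(\lambda\cdot\varphi)(x)\le2\varepsilon$. This gives the contradiction
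$$
1=\nu(\lambda)\le\|\lambda\|_x\le\omega_x(2\varepsilon)<1 . \qquad∎
$$

**Proof of Theorem 1(a).** For each $N\ge0$ choose countably many Lipschitz maps $\varphi_{N,i}\colon X\to\mathbb R^N$ so that $E_N=\bigcup_iI(\varphi_{N,i})$ has the largest possible $\mu$-measure. Then $I(\psi)\setminus E_N$ is null for every Lipschitz $\psi\colon X\to\mathbb R^N$.

We have $E_0=Y$. By Lemmas 3 and 4, almost every point lies in only finitely many $E_N$. So the countably many sets $U=I(\varphi_{N,i})\setminus E_{N+1}$ cover almost all of $Y$.

Each such $U$ is a chart with $\varphi=\varphi_{N,i}$. Indeed, let $f$ be Lipschitz. Almost every $x\in U$ lies outside $I((f,\varphi))$, so $\operatorname{lip}_Y(af-\lambda\cdot\varphi)(x)=0$ for some $(a,\lambda)\ne0$. Since $\|\cdot\|_x$ is a norm, $a\ne0$, and $df(x)=\lambda/a$ is the unique differential. Finally, Borel subsets of charts are charts, so we can make them disjoint and discard the null ones. ∎

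## 4. The equality

The two lemmas of this section do not use (H).

Call $\rho\colon X\to(0,\infty]$ *proper* if $\inf\rho>0$ and $\{\rho\le T\}$ is compact for every finite $T$. Proper functions are lower semicontinuous. We first strengthen (S2), for $p<\infty$.

**(S3)** Every $f\in N^{1,p}$ has proper upper gradients $\rho_j\in L^p_{loc}$ with $\rho_j\to|Df|_p$ a.e.

To see this, fix $o\in X$ and increasing compact sets $C_i$ with $\mathfrak m(B(o,i)\setminus C_i)\le2^{-ip}$. The function $\theta=1+\sum_{i\ge1}\mathbf 1_{X\setminus C_i}$ is lower semicontinuous, lies in $L^p_{loc}$, and exceeds $i$ off $C_i$. Add $\theta/j$ to the $j$-th lower semicontinuous upper gradient in (S2).

**Lemma 5.** *Let $\rho$ be a proper upper gradient of $f\colon X\to\mathbb R$. Let $K$ be a closed set such that $f|_K$ is bounded and continuous. Then there is a uniformly bounded nondecreasing sequence of Lipschitz functions $f_n$ with $\operatorname{lip}f_n\le\rho$ everywhere and $f_n\to f$ on $K$.*

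*Proof.* After rescaling and adding a constant, assume $0\le f\le1$ on $K$. Put
$$
c_n(x,y)=\min\{\rho(x),\rho(y),n\}\,d(x,y),
$$
$$
f_n(x)=\min\Big\{1,\ \inf\Big(f(x_0)+\sum_{i=1}^kc_n(x_{i-1},x_i)\Big)\Big\}.
$$
The infimum is over chains $x_0,\dots,x_k=x$ with $k\ge0$, $x_0\in K$, and all steps shorter than $1/n$.

Clearly $0\le f_n\le f_{n+1}\le1$, and $f_n\le f$ on $K$. Appending a point to a chain shows that $|f_n(x)-f_n(y)|\le c_n(x,y)$ when $d(x,y)<1/n$. Hence $f_n$ is $n$-Lipschitz and $\operatorname{lip}f_n\le\rho$.

Suppose that $\sup_nf_n(x)<a<f(x)$ for some $x\in K$. For each $n$ take an admissible chain ending at $x$ with value less than $a$. Let $t_i$ be its length up to $x_i$, and let $L_n$ be its total length. Define a step map $\gamma_n\colon[0,\infty)\to X$ as follows:

- $\gamma_n(t_i)=x_i$, and $\gamma_n=x$ on $[L_n,\infty)$;
- on $(t_{i-1},t_i)$, $\gamma_n$ equals whichever of $x_{i-1},x_i$ has the smaller value of $\rho$.

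Then
$$
d(\gamma_n(s),\gamma_n(t))\le|s-t|+2/n, \tag{4}
$$
$$
f(\gamma_n(0))+\int_0^{L_n}\min\{\rho(\gamma_n(t)),n\}\,dt<a<1. \tag{5}
$$
Since $\inf\rho>0$, the lengths $L_n$ are bounded.

Let $n\ge T>0$. By (5), every interval of length $1/T$ contains a time at which $\gamma_n$ lies in the compact set $\{\rho\le T\}\cup\{x\}$. By (4), all values of $\gamma_n$ are within $3/T$ of this set. Thus $\{\gamma_n(t):n\ge1\}$ is totally bounded for each $t$.

Since $X$ is complete, we may pass to a subsequence along which $L_n\to L$ and $\gamma_n$ converges at all rational times. By (4), it converges at all times to a $1$-Lipschitz curve $\gamma$, with $\gamma(0)\in K$ and $\gamma(L)=x$. Fatou's lemma, the lower semicontinuity of $\rho$ and the continuity of $f|_K$ turn (5) into
$$
f(\gamma(0))+\int_0^L\rho(\gamma(t))\,dt\le a<f(\gamma(L)).
$$
This is impossible, because $\rho$ is an upper gradient of $f$. ∎

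**Lemma 6.** *In Lemma 5, suppose also that $f\in N^{1,p}$ and $\rho\in L^p_{loc}$. Let $(U,\varphi)$ be a chart of a Borel set $Y$. Then there are Lipschitz functions $g_n$ with*
$$
\operatorname{lip}g_n\le\rho\ \text{ everywhere},\qquad|D(f-g_n)|_p\to0\ \text{ a.e. on }U\cap K .
$$

*Proof.* Take $f_n$ from Lemma 5 and put $F=\lim f_n$, so that $F=f$ on $K$. Since $\|df_n(x)\|_x\le\rho(x)$, the function $b=1+\sup_n|df_n|$ is finite a.e. on $U$; here $|\cdot|$ is the Euclidean norm. So $(df_n)$ is bounded in the Hilbert space $L^2(U,b^{-2}\mu;\mathbb R^N)$.

By weak compactness and Mazur's lemma, there are finite convex combinations $g_n$ of $\{f_k:k\ge n\}$ such that $dg_n$ converges in this space. After passing to a subsequence, it converges a.e. on $U$. We still have $g_n\to F$ and $\operatorname{lip}g_n\le\rho$ everywhere. Define
$$
\sigma_n=\sup_{k\ge n}\operatorname{lip}_Y(g_k-g_n)\ \text{ on }U,\qquad\sigma_n=2\rho\ \text{ off }U .
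$$
Then $\sigma_n\le2\rho$, and $\sigma_n(x)=\sup_{k\ge n}\|dg_k(x)-dg_n(x)\|_x\to0$ for a.e. $x\in U$.

By Lemma 2, $\sigma_n$ is an upper gradient of $g_k-g_n$ for every $k\ge n$. It is therefore an upper gradient of the pointwise limit $F-g_n$. By (S1),
$$
|D(f-g_n)|_p=|D(F-g_n)|_p\le\sigma_n\quad\text{a.e. on }K. \qquad∎
$$

**Proof of Theorem 1(b).** Let $f\in\mathrm{LIP}_{bs}$, let $\rho\in L^p_{loc}$ be a proper upper gradient of $f$, and let $(U,\varphi)$ be a chart from (a). Apply Lemma 6 with $K=X$, and apply (H) to $f-g_n$. For a.e. $x\in U$,
$$
\operatorname{lip}_Yf(x)\le\operatorname{lip}g_n(x)+\operatorname{lip}_Y(f-g_n)(x)\le\rho(x)+\omega_x\big(|D(f-g_n)|_p(x)\big)\longrightarrow\rho(x).
$$
By (S3) and (a), $\operatorname{lip}_Yf\le|Df|_p$ a.e. on $Y$.

Now let $p\le p'\le\infty$. Since $L^{p'}\subset L^p_{loc}$, facts (S1) and (S2) give $|Df|_p\le|Df|_{p'}$ a.e. The upper gradient of Lemma 2 with $A=Y$ is bounded and has bounded support, so $|Df|_{p'}\le\operatorname{lip}_Yf$ a.e. on $Y$. The three inequalities prove (b). ∎

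This completes the proof of Theorem 1.

## 5. The tangent modules

We now deduce Theorems 1.2 and 1.3 of [IPS]. Let $1<p<\infty$ and $1/p+1/q=1$.

A *weak chart* is a pair $(U,\varphi)$ that is a chart of $U$ itself. An *atlas* is a countable family of disjoint weak charts covering almost all of $X$. Given an atlas, the *concrete tangent module* $\Gamma_q(TX)$ consists of the measurable fields $v$, with values in $\mathbb R^N$ on each $N$-dimensional chart, such that $|v|\in L^q$. Here $|v|(x)$ is computed in the norm dual to $\|\lambda\|_x=\operatorname{lip}_U(\lambda\cdot\varphi)(x)$.

For Gigli's *abstract tangent module* $L^q(TX)$ we use its standard description by derivations ([G]; see [IPS, §1.2]). Its elements are the linear maps $V\colon N^{1,p}\to L^1$ for which some $h\ge0$ in $L^q$ satisfies $|Vf|\le h|Df|_p$ a.e. for all $f$. The least such $h$ is $|V|$. By locality, $V$ extends to $N^{1,p}_{loc}$ with the same bound.

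**Theorem 7.** *Suppose that $X$ has an atlas. There is an $L^\infty$-linear map $\iota\colon L^q(TX)\to\Gamma_q(TX)$ with*
$$
|\iota V|=|V|\quad\text{and}\quad Vf=df\cdot\iota V\quad\text{a.e., for all }f\in\mathrm{LIP}_{bs}.
$$
*Moreover, the following are equivalent:*

*(i) $\iota$ is onto;*

*(ii) $\operatorname{lip}_Uf=|Df|_p$ a.e. on $U$, for every chart $U$ of the atlas and all $f\in\mathrm{LIP}_{bs}$;*

*(iii) for some family of moduli, (H) holds with $Y=U$ for every chart $U$ of the atlas.*

*Proof.* On a chart $(U,\varphi)$ define $\iota V=(V\varphi^1,\dots,V\varphi^N)$. This is $L^\infty$-linear in $V$. Let $f$ be Lipschitz. By (1), at a.e. point of $U$,
$$
|Vf-\lambda\cdot\iota V|\le|V|\operatorname{lip}_U(f-\lambda\cdot\varphi)
$$
for all rational $\lambda$, and hence for all $\lambda$. Taking $\lambda=df(x)$ gives $Vf=df\cdot\iota V$. Taking $f=0$ gives $|\iota V|\le|V|$.

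For the reverse inequality, let $f\in N^{1,p}$ have a proper upper gradient $\rho\in L^p_{loc}$. Let $K$ be compact with $f|_K$ continuous. With $g_n$ from Lemma 6, we have a.e. on $U\cap K$
$$
|Vf|\le|dg_n\cdot\iota V|+|V(f-g_n)|\le|\iota V|\,\rho+|V|\,|D(f-g_n)|_p\longrightarrow|\iota V|\,\rho .
$$
Lusin's theorem and (S3) give $|Vf|\le|\iota V|\,|Df|_p$ a.e. Hence $|V|\le|\iota V|$.

Conditions (ii) and (iii) are equivalent by Theorem 1.

Assume (i). Let $B\subset U$ be bounded and Borel, and let $w\in\mathbb Q^N\setminus\{0\}$. Let $v$ be the positive multiple of $w$ with $|v|=1$ on $B$, extended by zero. Then $v=\iota V$ with $|V|\le1$, so $|df\cdot v|\le|Df|_p$ a.e. on $B$. The supremum over $w$ gives $\operatorname{lip}_Uf\le|Df|_p$ a.e. on $B$. Together with (1), this proves (ii).

Assume (ii), and let $v\in\Gamma_q(TX)$. On $\mathrm{LIP}_{bs}$, the linear map $Vf=df\cdot v$ is dominated by the sublinear map $Qf=|v|\,|Df|_p$. The Hahn–Banach–Kantorovich theorem [AB, Chapter 1] states that a linear map from a subspace into an order complete vector lattice, dominated by a sublinear map on the whole space, has a dominated linear extension. Since $L^1$ is order complete, $V$ extends to $N^{1,p}$ with $\pm Vf\le Qf$. Thus $V\in L^q(TX)$. Testing on cut-offs of the coordinates $\varphi^i$ gives $\iota V=v$. ∎

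**Remark (matching the formulations in [IPS]).** The charts of $Y$ in Theorem 1 are also weak charts. Indeed, (1) and (b) give $\operatorname{lip}_Uf=\operatorname{lip}_Yf$ a.e. on $U$. Applying this to cut-offs of $\lambda\cdot\varphi$, $\lambda\in\mathbb Q^N$, gives the required uniqueness.

In [IPS], $\Gamma_q(TX)$ is defined without reference to an atlas, and (ii) and (iii) are stated for all weak charts. That convention rests on the following fact: any two weak charts satisfy $\operatorname{lip}_Uf=\operatorname{lip}_{U'}f$ a.e. on $U\cap U'$, for every Lipschitz $f$ [BS, Corollary 2.7]. The same fact makes our statements independent of the atlas. It is not used in any proof above.
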